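\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\renewcommand{\S}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\IP}[2]{\langle#1,#2\rangle}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Circles and the lemniscate under the free elastic flow]{The free elastic flow: an optimal threshold for roundness and stability of the lemniscate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free elastic flow of a closed planar curve with turning number $\omega\ge1$ converges after rescaling to an $\omega$-fold circle whenever $L\int k^2\,ds<4\pi^2(\omega+\frac45)^2$ initially.
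It follows that the normalised energy of the figure-eight elastica is the optimal threshold below which every closed planar curve becomes round.
For turning number zero we prove that the lemniscate of Bernoulli is asymptotically stable, as conjectured by Miura and Wheeler.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth closed immersed curve $\gamma:\S^1\to\R^2$ with length $L$, curvature $k$ and unit normal $\nu$.
Its elastic energy is $E[\gamma]=\frac12\int k^2\,ds$, and the $L^2(ds)$-gradient flow of $E$ is the \emph{free elastic flow}
\begin{equation}\label{FEF}\tag{FEF}
\partial_t\gamma=-F\nu,\qquad F:=k_{ss}+\frac12k^3,\qquad \gamma(\cdot,0)=\gamma_0 .
\end{equation}
Dziuk--Kuwert--Sch\"atzle \cite[Theorem 3.2]{DKS02} showed that every smooth immersed $\gamma_0$ generates a unique smooth solution for all $t\ge0$.
Dilation lowers $E$, so no closed curve is stationary, and the question is which shape emerges after rescaling.
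The turning number $\omega=|\frac1{2\pi}\int k\,ds|$ is preserved, and each value has a model solution that expands self-similarly: the $\omega$-fold circle for $\omega\ge1$, and the lemniscate of Bernoulli for $\omega=0$ \cite{EGMWW15,MW25}.

We measure shape by the scale-invariant quantities
\[
B[\gamma]:=L\int k^2\,ds,\qquad K_{\rm osc}[\gamma]:=L\int(k-\av k)^2\,ds=B[\gamma]-4\pi^2\omega^2 .
\]
Miura--Wheeler \cite[Theorem 1.2]{MW25} proved convergence to an $\omega$-fold circle when $L^3\int k_s^2\,ds$ is initially below a small constant, which in their proof is $O(\omega^{-6})$.
Andrews--Wheeler \cite{AW25} weakened the hypothesis to $K_{\rm osc}\le\varepsilon_\omega$, with $\varepsilon_\omega$ small and unspecified, and found the sharp rate; see \cite{MW26} for an extension to a family of flows.
Recently Novaga \cite{N26}, in work on non-migration, showed that $B$ is non-increasing on the explicit set $B\le4\pi^2+\frac83\approx42.15$.
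An explicit basin for the straight segment in a free boundary problem is given in \cite{DGNWW25}.
Some hypothesis on $\gamma_0$ is unavoidable, because there are infinitely many other closed expanders \cite{AW26}.
For $\omega=0$, stability of the lemniscate was conjectured in \cite[Section 1.2]{MW25}, and to our knowledge has remained open.

\subsection{Main results}

Our first theorem replaces smallness by an explicit energy bound.

\begin{theorem}[Basin of the $\omega$-circle]\label{thm:circle}
Let $\gamma_0$ be a smooth closed immersed planar curve with turning number $\omega\ge1$ and
\begin{equation}\label{eq:hyp}
B[\gamma_0]<4\pi^2\Big(\omega+\frac45\Big)^2 .
\end{equation}
Then $B$ is non-increasing along the free elastic flow $\gamma$ starting from $\gamma_0$.
As $t\to\infty$, the curves $(2t)^{-1/4}\gamma(\cdot,t)$ converge smoothly, up to reparametrisation, to the $\omega$-fold unit circle centred at the origin.
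\end{theorem}

Condition \eqref{eq:hyp} says that $K_{\rm osc}<\frac{32}5\pi^2\omega+\frac{64}{25}\pi^2$, so the admissible oscillation grows with $\omega$.
For $\omega=1$ it reads $B<127.9\ldots$, which goes beyond the value
\[
B_8:=B[\text{figure-eight elastica}]\approx112.44 .
\]
This yields a sharp statement.

\begin{cor}[Optimal threshold]\label{cor:threshold}
If a smooth closed immersed planar curve satisfies $B[\gamma_0]<B_8$, then its free elastic flow is embedded for all time, and $(2t)^{-1/4}\gamma(\cdot,t)$ converges smoothly, up to reparametrisation, to the unit circle.
Both conclusions fail for an initial curve with $B[\gamma_0]=B_8$.
\end{cor}

The same threshold was known for the length-penalised and length-preserving flows \cite{MR23,M23}.
There it rests on the gradient structure, whereas \eqref{FEF} has no built-in reason to decrease $B$.

Our second theorem covers the remaining turning number.
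Let $\beta_0$ be the lemniscate of Bernoulli with $\max|\beta_0|=1$, parametrised by arclength, with length $2\varpi$ and curvature $k_{\beta_0}$ (see Section \ref{sec:special}).

\begin{theorem}[Stability of the lemniscate]\label{thm:lemniscate}
There is $\varepsilon>0$ with the following property.
Let $\gamma_0$ be a smooth closed immersed planar curve which, once dilated to length $2\varpi$ and suitably parametrised by arclength, satisfies
\[
\int_0^{2\varpi}(k-k_{\beta_0})^2\,ds<\varepsilon .
\]
Then there are $p\in\R^2$, $t_0\in\R$ and a rotation $R$ such that the free elastic flow starting from $\gamma_0$ satisfies, up to reparametrisation and for every $m\ge0$,
\[
\big\|\gamma(\cdot,t)-p-\big(30(t+t_0)\big)^{1/4}R\beta_0\big\|_{C^m}=O(t^{-1})\qquad(t\to\infty).
\]
\end{theorem}

No symmetry is assumed, and the flow approaches an exact self-similar solution even without rescaling.

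As in \cite{AW25,N26}, the Lyapunov functional for Theorem \ref{thm:circle} is $B$.
The new step is Proposition \ref{prop:key}, where we normalise the mean square curvature rather than the length and apply the Poincar\'e inequality with respect to $(k-1)^2ds$.
For Theorem \ref{thm:lemniscate} the difficulty is that the linearised operator has variable coefficients and is not self-adjoint.
We reduce its coercivity to a weighted inequality for a Lam\'e operator whose spectrum is explicit (Proposition \ref{prop:gap}).
Both theorems are then completed by one stability criterion, Proposition \ref{prop:criterion}.

\subsection{Open problems}

Corollary \ref{cor:threshold} is optimal among all closed curves, but we do not determine the best constant in \eqref{eq:hyp} for a fixed turning number.
Can $\frac45$ be replaced by $1$, so that the bound becomes the energy of the next circle?
The constant $\varepsilon$ in Theorem \ref{thm:lemniscate} is not explicit, and we do not know whether the figure-eight elastica flows to the lemniscate.
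The question in \cite{MW25} of whether $L=O(t^{1/4})$ for arbitrary initial data also remains open.

\section{Preliminaries}

\subsection{Notation}

We identify $\R^2$ with $\C$ and set $\tau=\gamma_s$ and $\nu=i\tau$, so that $\tau_s=k\nu$.
Primes also denote arclength derivatives.
We write $\av f=L^{-1}\int f\,ds$ for the average (never for complex conjugation), $\vn f_2$ for the $L^2(ds)$-norm, and $f_+=\max\{f,0\}$.
Reparametrisations may depend on time and reverse orientation.
The flow is invariant under rigid motions and under $\gamma\mapsto\lambda\gamma(\cdot,\lambda^{-4}t)$, and it satisfies
\begin{equation}\label{eq:basic}
\frac{d}{dt}\vn k_2^2=-2\vn F_2^2,\qquad
\frac{dL}{dt}=\int kF\,ds=\frac12\int k^4\,ds-\vn{k_s}_2^2 .
\end{equation}
We use the following estimate from \cite[(2.16), (3.6)]{DKS02}, in the form recorded in \cite{MW25}: for every $m\ge1$,
\begin{equation}\label{eq:DKS}
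\frac{d}{dt}\vn{k_{s^m}}_2^2+\vn{k_{s^{m+2}}}_2^2\le C_m\vn k_2^{4m+10}.
\end{equation}

\subsection{Special solutions}\label{sec:special}

A closed curve $\beta$ is an \emph{expander} with constant $c>0$ if $F=-c\IP\beta\nu$.
Then $(4ct)^{1/4}\beta$ solves \eqref{FEF} up to reparametrisation.

\subsubsection{Circles}
For $\omega\ge1$ the curve $\beta_\omega(s)=e^{is}$, $s\in\R/2\pi\omega\Z$, is an expander with $c=\frac12$.

\subsubsection{Lemniscate of Bernoulli}
Let $r$ be the lemniscatic sine, defined by $r''=-2r^3$, $r(0)=0$, $r'(0)=1$.
Then $r'^2=1-r^4$, and $r$ has period $2\varpi$, where
\[
\varpi=2\int_0^1\frac{dr}{\sqrt{1-r^4}}=2.6220\ldots
\]
Define $\phi$ by $\phi'=r$, $\phi(0)=-\frac\pi4$, and put $\beta_0=re^{i\phi}=x+iy$ on $\R/2\varpi\Z$.
Since $(r'+ir^2)'=2ir(r'+ir^2)$, we have $r'+ir^2=ie^{2i\phi}$.
Hence $r^2=\cos2\phi$ and $\beta_0'=ie^{3i\phi}$, which gives
\begin{equation}\label{eq:lem}
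k=3r,\qquad \IP{\beta_0}\nu=-r^3,\qquad \IP{\beta_0}\tau=rr',\qquad F=\tfrac{15}2r^3 .
\end{equation}
Thus $\beta_0$ is an expander with $c=\frac{15}2$.

Euler's identity $\int_0^1\frac{dr}{\sqrt{1-r^4}}\int_0^1\frac{r^2\,dr}{\sqrt{1-r^4}}=\frac\pi4$ shows that
\begin{equation}\label{eq:b}
b:=\av{r^2}=\frac{\pi}{\varpi^2}\in(0.456,\,0.458).
\end{equation}
In particular $B[\beta_0]=9b(2\varpi)^2=36\pi$.
Averaging the identity
\begin{equation}\label{eq:rn}
(r^n)''=n(n-1)r^{n-2}-n(n+1)r^{n+2}
\end{equation}
gives
\begin{equation}\label{eq:moments}
\av{r^4}=\tfrac13,\qquad\av{r^6}=\tfrac35b,\qquad\av{r^8}=\tfrac5{21},\qquad\av{r^{10}}=\tfrac7{15}b .
\end{equation}

\section{A stability criterion for expanders}

Let $\beta:\R/\ell\Z\to\C$ be a unit-speed expander with constant $c$.
In this section $s,k,\tau,\nu$ refer to $\beta$ unless another curve is indicated.
Translations, dilations and rotations are generated by the vector fields
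\[
X_1(w)=1,\qquad X_2(w)=i,\qquad X_3(w)=w,\qquad X_4(w)=iw .
\]
Set $\zeta_j:=\IP{X_j(\beta)}\nu$ and $Z:=\operatorname{span}\{\zeta_1,\dots,\zeta_4\}\subset L^2(ds)$.

Under the normal variation $u\nu$ we have $\delta k=u''+k^2u$, $\delta(\partial_s)=ku\,\partial_s$ and $\delta\nu=-u'\tau$.
The linearisation of $\eta\mapsto F[\eta]+c\IP\eta{\nu_\eta}$ at $\beta$ is therefore
\[
\SL u=u''''+\tfrac52(k^2u')'+\big(3k'^2+4kk''+\tfrac32k^4\big)u+c\big(u-\IP\beta\tau u'\big).
\]
Since $\IP\beta\tau'=1+k\IP\beta\nu$, its quadratic form $Q(u):=\int u\,\SL u\,ds$ is
\begin{equation}\label{eq:Q}
Q(u)=\int u''^2-\tfrac52k^2u'^2+\Big(3k'^2+4kk''+\tfrac32k^4+\tfrac{3c}2+\tfrac c2k\IP\beta\nu\Big)u^2\,ds .
\end{equation}

The proof of the next result is a modulation argument, a standard device going back at least to \cite{W85}.
We let the symmetry parameters respond to the perturbation, which damps the directions in $Z$ and makes spectral theory unnecessary.

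\begin{prop}\label{prop:criterion}
Suppose that $Q(u)\ge\mu_0\vn u_2^2$ for all smooth $u\perp Z$, and let $0<\mu<\mu_0$.
Then there is $\delta>0$ with the following property.
Let $\gamma_0$ be a smooth closed curve which, once dilated to length $\ell$ and parametrised by arclength, satisfies $\vn{k_{\gamma_0}-k}_2<\delta$.
Then for some $\vartheta\in\R$ its free elastic flow satisfies
\[
(4ct)^{-1/4}\gamma(\cdot,t)\to e^{i\vartheta}\beta
\]
smoothly, up to reparametrisation.
If $\mu>4c$, then moreover there are $p_\infty\in\C$ and $t_0\in\R$ such that, up to reparametrisation and for every $m$,
\[
\big\|\gamma(\cdot,t)-p_\infty-\big(4c(t+t_0)\big)^{1/4}e^{i\vartheta}\beta\big\|_{C^m}=O\big(t^{\frac14-\frac{\mu}{4c}}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: the modulated equation.}
Fix $\mu<\mu_1<\mu_2<\mu_0$.
Write $u=v+w$ with $v\perp Z$ and $w\in Z$.
As $Z$ is a finite-dimensional space of smooth functions,
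\[
Q(u)\ge\mu_0\vn v_2^2-C\vn v_2\vn w_2-C\vn w_2^2,\qquad \sum_j\Big(\int u\zeta_j\,ds\Big)^2\ge C^{-1}\vn w_2^2 .
\]
Hence we can fix $K$ so large that
\begin{equation}\label{eq:QK}
Q(u)+K\sum_j\Big(\int u\zeta_j\,ds\Big)^2\ge\mu_2\vn u_2^2\qquad\text{for all smooth }u.
\end{equation}

Both conclusions are invariant under the symmetries of the flow.
After a dilation and a rigid motion, integration of the Frenet equations gives $\vn{\gamma_0-\beta}_{H^2}\le C\delta$.
The map $(s,w)\mapsto\beta(s)+w\nu(s)$ is a local diffeomorphism for small $|w|$.
Lifting $\gamma_0$ through it, we find a reparametrisation for which $\gamma_0=\beta+u_0\nu$, with $u_0$ smooth and $\vn{u_0}_{H^2}\le C\delta$.

We introduce a new time $\sigma$, with derivative denoted by a dot, and write up to reparametrisation
\[
\gamma(\cdot,t(\sigma))=p(\sigma)+z(\sigma)\eta(\cdot,\sigma),\qquad \eta=\beta+u\nu .
\]
Here $(t,p,z)$ starts at $(0,0,1)$ and solves
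\begin{equation}\label{eq:ode}
\dot t=|z|^4,\quad \dot p=(a_1+ia_2)z,\quad \dot z=(c+a_3+ia_4)z,\quad a_j:=K\int u\zeta_j\,ds .
\end{equation}
While $u$ is small in $C^1$, the implicit function theorem determines it as a smooth function of $(s,t,p,z)$, so \eqref{eq:ode} is an ODE with smooth right-hand side.
Fix a small $\delta_0>0$, and let $[0,\sigma_*)$ be the maximal interval on which the solution exists with $\vn u_{H^2}<\delta_0$.
The $a_j$ are bounded there, and $\gamma$ is smooth for all $t\ge0$.
So $\sigma_*$ can be finite only if $\vn u_{H^2}$ reaches $\delta_0$.

By \eqref{FEF} and \eqref{eq:ode},
\[
\IP\nu{\nu_\eta}\,\dot u=-F[\eta]-c\IP\eta{\nu_\eta}-\sum_ja_j\IP{X_j(\eta)}{\nu_\eta}.
\]
The curvature of $\eta$ has the form
\begin{equation}\label{eq:keta}
k_\eta=A_1(s,u,u')u''+A_0(s,u,u'),
\end{equation}
with $A_0,A_1$ smooth and $A_1$ close to $1$.
Thus $\dot u$ is a linear combination of $u''''$, $u''u'''$, $u'''$, $(u'')^n$ for $0\le n\le3$, and the $a_j$, with coefficients smooth in $(s,u,u')$.
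Taylor expansion gives
\begin{equation}\label{eq:u}
\dot u=-\SL u-\sum_ja_j\zeta_j+N,
\end{equation}
where
\[
|N|\le C(|u|+|u'|)\Big(\sum_{n=0}^4|u^{(n)}|+\vn u_2\Big)+C\big(|u''||u'''|+|u''|^2+|u''|^3\big).
\]
Using $\vn{u''}_\infty\le C\vn u_{H^2}^{3/4}\vn u_{H^4}^{1/4}$ and $\vn{u'''}_2\le C\vn u_{H^2}^{1/2}\vn u_{H^4}^{1/2}$, we obtain
\begin{equation}\label{eq:N}
\vn N_2\le C\vn u_{H^2}\vn u_{H^4}.
\end{equation}

\emph{Step 2: decay in $H^2$.}
Test \eqref{eq:u} with $u$ and use \eqref{eq:QK}; then test it with $u''''$ and interpolate the lower order terms.
This gives
\begin{align*}
\frac12\frac{d}{d\sigma}\vn u_2^2&\le-\mu_2\vn u_2^2+\vn N_2\vn u_2,\\
\frac12\frac{d}{d\sigma}\vn{u''}_2^2&\le-\frac12\vn{u''''}_2^2+C_1\vn u_2^2+\vn N_2\vn{u''''}_2 .
\end{align*}
Set $Y=\vn u_2^2+\alpha\vn{u''}_2^2$, where $\alpha>0$ is given by $2\alpha(C_1+\mu_1^2)=\mu_2-\mu_1$.
Since $\mu_1\vn{u''}_2^2\le\frac14\vn{u''''}_2^2+\mu_1^2\vn u_2^2$, estimate \eqref{eq:N} yields
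\[
\frac12\dot Y+\mu_1Y\le-\frac{\mu_2-\mu_1}2\vn u_2^2-\frac\alpha4\vn{u''''}_2^2+C\delta_0\vn u_{H^4}^2 .
\]
The right-hand side is non-positive if $\delta_0$ is small enough.
Therefore $\vn u_{H^2}\le C\delta e^{-\mu_1\sigma}$, and $\sigma_*=\infty$ once $C\delta<\delta_0$.

\emph{Step 3: higher derivatives.}
Let $y_m$ be the squared $L^2$-norm of the $m$-th derivative of $k_\eta$, both taken with respect to the arclength of $\eta$.
By Step 2, $y_0$ is bounded.
After rescaling, \eqref{eq:DKS} becomes
\[
\dot y_m+y_{m+2}\le(2m+1)(c+a_3)y_m+C_my_0^{2m+5}.
\]
Together with $y_m\le y_0^{2/(m+2)}y_{m+2}^{m/(m+2)}$ this gives $\dot y_m\le-y_m+C$, so each $y_m$ is bounded.
By \eqref{eq:keta} and induction, $u$ is bounded in every $H^m$.
Interpolating with Step 2, we get $\vn u_{C^m}=O(e^{-\mu\sigma})$ for every $m$.

\emph{Step 4: the parameters.}
As $a_j=O(e^{-\mu\sigma})$, system \eqref{eq:ode} gives
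\[
z=z_\infty e^{c\sigma}\big(1+O(e^{-\mu\sigma})\big),\qquad \dot p=O(e^{(c-\mu)\sigma}),
\]
for some $z_\infty=|z_\infty|e^{i\vartheta}\ne0$.
Hence $4ct=|z_\infty|^4e^{4c\sigma}(1+o(1))$ and $p=o(e^{c\sigma})$, which proves the first assertion.

If $\mu>4c$, then $\dot p$ and $\dot t-|z_\infty|^4e^{4c\sigma}=O(e^{(4c-\mu)\sigma})$ are integrable.
So there are $p_\infty$ and $t_0$ with
\[
p=p_\infty+O(e^{(c-\mu)\sigma}),\qquad 4c(t+t_0)=|z_\infty|^4e^{4c\sigma}\big(1+O(e^{-\mu\sigma})\big).
\]
Thus $p-p_\infty$, $z-(4c(t+t_0))^{1/4}e^{i\vartheta}$ and $|z|\vn u_{C^m}$ are all $O(e^{(c-\mu)\sigma})=O(t^{\frac14-\frac\mu{4c}})$.
\end{proof}

\section{The basin of attraction of circles}

In this section we prove Theorem \ref{thm:circle} and Corollary \ref{cor:threshold}.
We orient curves so that $\int k\,ds=2\pi\omega$.
Call a curve \emph{normalised} if $\av{k^2}=1$; any closed curve becomes normalised after dilation by $(\av{k^2})^{1/2}=\sqrt B/L$.
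For a normalised curve we have $L=\sqrt B$, and we set
\begin{equation}\label{eq:SPhi}
S:=\int(k-1)^2\,ds=2\sqrt B-4\pi\omega,\qquad \Phi:=\int\Big(F^2-\frac12kF\Big)ds .
\end{equation}
For a general curve, $S$ and $\Phi$ denote the values for its normalisation.
Hypothesis \eqref{eq:hyp} is then equivalent to $S<\frac{16\pi}5$.

\begin{lem}\label{lem:evolution}
Along any free elastic flow,
\[
\frac{dS}{dt}=-\frac{2B^2}{L^4}\,\Phi,\qquad \frac{d}{dt}L^4\le2B^2+\frac14B^3 .
\]
\end{lem}

\begin{proof}
Put $\lambda=\sqrt B/L$.
By \eqref{eq:basic} and scaling,
\[
\frac{dB}{dt}=-2L\int\Big(F^2-\frac{\lambda^2}2kF\Big)ds=-2L\lambda^5\Phi=-2\sqrt B\,\lambda^4\Phi,
\]
which is the first claim.
Next, $\vn k_\infty^2\le\lambda^2+\vn k_2\vn{k_s}_2$, so
\[
\frac{dL}{dt}\le\frac12\lambda^2\vn k_2^2+\frac12\vn k_2^3\vn{k_s}_2-\vn{k_s}_2^2\le\frac12\lambda^2\vn k_2^2+\frac1{16}\vn k_2^6 .
\]
Multiplying by $4L^3$ gives the second claim.
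\end{proof}

The following inequality is the heart of the section.
Step 2 of its proof is a sharp Gagliardo--Nirenberg inequality of the type studied by Sz.-Nagy \cite{SzN41}.

\begin{prop}\label{prop:key}
Let $0<S_0<\frac{16\pi}5$ and $\kappa:=\big(\frac{16\pi}{5S_0}\big)^2>1$.
Every closed curve with $\omega\ge1$ and $S\le S_0$ satisfies
\[
\Phi\ge\frac1{128}\min\Big\{\kappa-1,\frac{13}{16}\Big\}\,S .
\]
\end{prop}

\begin{proof}
We may assume that the curve is normalised and $S>0$.
Put $g:=1-k$ and $g_0:=(\min g)_+$.
Since $\av{k^2}=1$, $\omega\ge1$ and $S<\frac{16\pi}5$,
\begin{equation}\label{eq:g}
\int g^2\,ds=2\int g\,ds=S,\qquad L\ge2\pi+\frac S2\ge\frac98S,\qquad g_0\le\frac S{2L}\le\frac49 .
\end{equation}

\emph{Step 1: completing squares.}
Let
\[
G:=F-\frac{k+1}4=-g''-\frac12g^3+\frac32g^2-\frac54g .
\]
Then $F^2-\frac12kF=G^2+\frac12F-\frac1{16}(k+1)^2$.
We integrate, use $\int F\,ds=\frac12\int k^3\,ds$, and add $\frac14\int(1-k^2)\,ds=0$.
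Since $4k^3-5k^2-2k+3=(k-1)^2(4k+3)$, the result is
\begin{equation}\label{eq:identity}
\Phi=\int G^2\,ds+\frac1{16}\int g^2(7-4g)\,ds .
\end{equation}
Now insert $G^2\ge\frac14Gg_+^2-\frac1{64}g_+^4$ and integrate the term containing $g''$ by parts:
\[
128\,\Phi\ge64\int g_+g'^2\,ds+\int_{\{g>0\}}g^2\big(56-72g+46g^2-16g^3\big)\,ds+56\int_{\{g\le0\}}g^2\,ds .
\]
The cubic in the middle integral equals $P(g)-g^5$, where
\[
P(g):=(g-2)^2\big(g^3+4g^2-4g+14\big)=(g-2)^2\big(g^3+(2g-1)^2+13\big).
\]

\emph{Step 2: the Poincar\'e inequality.}
If $g_0=0$, let $I$ be a component of $\{g>0\}$.
If $g_0>0$, let $I$ be the whole curve, cut at a minimum point of $g$.
In either case $h:=g^{5/2}-g_0^{5/2}$ vanishes at both ends of $I$.
Introduce on $I$ the variable $\xi$ with $d\xi=g^2\,ds$, which runs over an interval of length at most $S_0$.
Then
\[
\frac{25}4\int_Igg'^2\,ds=\int h_\xi^2\,d\xi\ge\frac{\pi^2}{S_0^2}\int h^2\,d\xi=\frac{\pi^2}{S_0^2}\int_Ig^2h^2\,ds .
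\]
Summing over $I$ gives $64\int g_+g'^2\,ds\ge\kappa\int_{\{g>0\}}g^2h^2\,ds$.
As $h^2\ge g^5-2g_0^{5/2}g^{5/2}$, Step 1 implies
\begin{equation}\label{eq:step2}
128\,\Phi\ge\int_{\{g>0\}}g^2\Big((\kappa-1)h^2+P(g)-2g_0^{5/2}g^{5/2}\Big)ds+56\int_{\{g\le0\}}g^2\,ds .
\end{equation}

\emph{Step 3: the term containing $g_0$.}
This term is present only if $g_0>0$, in which case $g\ge g_0$ everywhere.
By \eqref{eq:g},
\[
\int g^2P(g)\,ds\ge13g_0^2\int(g-2)^2\,ds=13g_0^2(4L-S)\ge\frac{91}2g_0^2S .
\]
Also $g^{5/2}\le16+P(g)$, because $g^{5/2}\le16$ for $g\le3$ and $P(g)\ge g^3$ for $g\ge3$.
Hence
\[
2g_0^{5/2}\int g^{9/2}\,ds\le\Big(\frac{64}{91}g_0^{1/2}+2g_0^{5/2}\Big)\int g^2P(g)\,ds\le\frac34\int g^2P(g)\,ds,
\]
where we used $g_0\le\frac49$ and $\frac{128}{273}+\frac{64}{243}<\frac34$.

In all cases, then, the bracket in \eqref{eq:step2} may be replaced by $(\kappa-1)h^2+\frac14P(g)$.
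For $0<g\le\frac32$ we have $\frac14P(g)\ge\frac{13}{16}$, and for $g\ge\frac32$ we have $h\ge1$.
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Choose $S_0$ with $S(0)<S_0<\frac{16\pi}5$.
By Lemma \ref{lem:evolution} and Proposition \ref{prop:key}, there is $c_0>0$ such that
\[
\frac{dS}{dt}\le-c_0\frac{B^2}{L^4}S
\]
as long as $S\le S_0$.
By continuity this holds for all time, so $S$ and $B$ are non-increasing.
Lemma \ref{lem:evolution} now gives $L^4\le L(0)^4+Ct$.
Since $B\ge4\pi^2$, we have $\int_0^\infty B^2L^{-4}\,dt=\infty$, and thus $S\to0$, that is, $K_{\rm osc}\to0$.

At this point \cite{AW25} applies, but we can also conclude directly.
For $\beta=\beta_\omega$, formula \eqref{eq:Q} and $\vn{u'}_2^2\le\vn u_2\vn{u''}_2$ give
\[
Q(u)=\int u''^2-\frac52u'^2+2u^2\,ds\ge\frac7{16}\vn u_2^2 .
\]
After dilation to length $2\pi\omega$, the curve $\gamma(\cdot,t)$ has $\vn{k-1}_2^2=K_{\rm osc}/(2\pi\omega)\to0$.
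We may therefore apply Proposition \ref{prop:criterion} from a sufficiently late time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
M\"uller--Rupp \cite{MR23} proved that every closed immersed planar curve with $B<B_8$ is embedded (see also \cite{M23}).
In particular $\gamma_0$ has $\omega=1$.
The lemniscate is not embedded, so
\[
B_8\le B[\beta_0]=36\pi<4\pi^2\Big(\frac95\Big)^2 .
\]
Thus Theorem \ref{thm:circle} applies.
It gives the convergence, and also $B<B_8$ for all time, hence embeddedness.

The figure-eight elastica has $B=B_8$ and turning number zero.
Its flow keeps turning number zero, so it is never embedded and no rescaling of it converges in $C^1$ to a circle.
\end{proof}

\begin{rmk}
If $k\ge0$, then \eqref{eq:identity} gives $\Phi\ge\frac3{16}S$ with no bound on the energy.
By the same proof, every flow that is locally convex for all large times converges after rescaling to an $\omega$-fold circle.
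Moreover $B$ is constant along a self-similar solution.
So a non-circular closed expander with $\omega\ge1$ has curvature of both signs and satisfies $B\ge4\pi^2(\omega+\frac45)^2$.
\end{rmk}

\section{Geometric stability of the lemniscate}

We now verify the hypothesis of Proposition \ref{prop:criterion} for $\beta=\beta_0=x+iy$.
Substituting \eqref{eq:lem} and $c=\frac{15}2$ into \eqref{eq:Q}, we find
\begin{equation}\label{eq:Qlem}
Q(u)=\int u''^2-\frac{45}2r^2u'^2+\Big(\frac{153}4+\frac{45}4r^4\Big)u^2\,ds .
\end{equation}
Since $\nu=-y'+ix'$ and $r''=-2r^3$, the symmetry directions are
\begin{equation}\label{eq:Z}
Z=\operatorname{span}\{x',\,y',\,r'',\,(r^2)'\}.
\end{equation}
We will show that the first two terms of \eqref{eq:Qlem} have non-negative total on $Z^\perp$.

Functions on $\R/2\varpi\Z$ split into four classes according to their parity about $s=0$ and about $s=\varpi/2$.
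Let $V_0,V_1,V_2,V_3$ be the classes containing, respectively,
\[
f_0=1,\qquad f_1=r,\qquad f_2=r',\qquad f_3=rr' .
\]
The function $\phi$ is even about $0$ and odd about $\varpi/2$, so $x=r\cos\phi\in V_1$ and $y=r\sin\phi\in V_3$.
On $[0,\varpi/2]$, where $r$ increases from $0$ to $1$,
\begin{equation}\label{eq:xy}
x=r\sqrt{\frac{1+r^2}2},\qquad y=-r\sqrt{\frac{1-r^2}2},\qquad ds=\frac{dr}{\sqrt{1-r^4}} .
\end{equation}
Let $H$ be the Hilbert space with inner product $\av{r^2vw}$.
The next lemma describes classical polynomial solutions of Lam\'e's equation in the lemniscatic case; we include the short proof.

\begin{lem}\label{lem:lame}
The space $H$ has an orthogonal basis $(e_n)_{n\ge0}$ of smooth functions with
\[
-e_n''=n(n+1)r^2e_n,\qquad e_n\in V_d\ \text{ for }n\equiv d \pmod 4 .
\]
Here $e_d=f_d$ for $0\le d\le3$, and $e_4=r^4-\frac35$.
If a smooth $w\in V_d$ is $H$-orthogonal to all $e_j$ with $j<n$, where $n\equiv d\pmod 4$, then
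\begin{equation}\label{eq:rayleigh}
\av{w'^2}\ge n(n+1)\,\av{r^2w^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $T=-r^{-2}\partial_s^2$.
From \eqref{eq:rn} and its derivative,
\begin{align*}
Tr^n&=n(n+1)r^n-n(n-1)r^{n-4},\\
T(r^{n-2}r')&=n(n+1)r^{n-2}r'-(n-2)(n-3)r^{n-6}r' .
\end{align*}
So $T$ is triangular on the functions $f_dr^{4j}$, $j\ge0$, with distinct diagonal entries $n(n+1)$, $n=d+4j$.
This produces the $e_n$, and they are orthogonal because $T$ is symmetric in $H$.
On $(0,\varpi/2)$ the function $r^4$ is monotone and $f_d$ has no zeros.
By the Weierstrass theorem, the functions $f_dr^{4j}$ therefore span a dense subspace of $V_d\cap H$.
Finally, \eqref{eq:rayleigh} follows from Parseval's identity for $w$ in $H$ and Bessel's inequality for $w'$ with respect to the $L^2(ds)$-orthogonal family $(e_j')_{j\ge1}$.
\end{proof}

Exactly five of the eigenvalues, namely $0,2,6,12,20$, lie below $\frac{45}2$.
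By \eqref{eq:Z}, the derivative of a function $u\perp Z$ satisfies exactly five linear constraints, and these turn out to suffice.

\begin{prop}\label{prop:gap}
If $v$ is smooth and $L^2(ds)$-orthogonal to $1,r^2,x,r',y$, then
\[
D(v):=\av{v'^2}-\frac{45}2\av{r^2v^2}\ge0 .
\]
\end{prop}

\begin{proof}
The form $D$ is diagonal with respect to the four classes, and each constraint lies in a single class.
So we may assume that $v\in V_d$ for some $d$.
We use \eqref{eq:b} and \eqref{eq:moments} throughout.

\emph{The classes $V_1$ and $V_3$.}
Here $v$ is $H$-orthogonal to $q=x/r^2$ or $q=y/r^2$, respectively, and $q\in H$ by \eqref{eq:xy}.
Let $\chi$ be the squared cosine of the angle in $H$ between $q$ and $f_d$.
The component of $v$ along $f_d$ then carries at most the fraction $1-\chi$ of $\av{r^2v^2}$.
By Lemma \ref{lem:lame},
\begin{equation}\label{eq:angle}
\av{v'^2}\ge\Big((1-\chi)\,d(d+1)+\chi\,(d+4)(d+5)\Big)\av{r^2v^2}.
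\end{equation}
For $d=1$, \eqref{eq:xy} gives
\[
\av{rx}=\frac{\sqrt2}\varpi\int_0^1\frac{r^2\,dr}{\sqrt{1-r^2}}=\frac{\sqrt2\,\pi}{4\varpi},\qquad
\av{x^2/r^2}=\frac{1+b}2,\qquad \av{r^2f_1^2}=\frac13 .
\]
Thus $\chi=\frac{3\pi b}{4(1+b)}>0.737$, and the constant in \eqref{eq:angle} is $2+28\chi>22.6$.
For $d=3$,
\[
\av{rr'y}=-\frac{\sqrt2}\varpi\int_0^1r^2\sqrt{1-r^2}\,dr=-\frac{\sqrt2\,\pi}{16\varpi},\quad
\av{y^2/r^2}=\frac{1-b}2,\quad \av{r^2f_3^2}=\frac2{21}.
\]
Thus $\chi=\frac{21\pi b}{128(1-b)}>0.43$, and the constant is $12+44\chi>30$.
In both cases $D(v)\ge0$.

\emph{The class $V_2$.}
Write $v=ar'+w$ with $\av{r^2r'w}=0$.
Since $\av{r^2r'^2}=\frac25b$, Lemma \ref{lem:lame} gives
\[
D(v)\ge\Big(6-\frac{45}2\Big)\frac{2b}5a^2+\Big(1-\frac{45}{2\cdot42}\Big)\av{w'^2}
=-\frac{33}5ba^2+\frac{13}{28}\av{w'^2}.
\]
The constraint $\av{vr'}=0$ and $\av{r'^2}=\frac23$ imply, for every $\lambda\in\R$,
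\[
\frac23a=-\av{wr'}=-\av{w(r-\lambda r^3)'}=\av{w'(r-\lambda r^3)} .
\]
For $\lambda=\frac5{9b}$ we have $\av{(r-\lambda r^3)^2}=b-\frac5{27b}<0.054$.
Hence $a^2\le0.1215\,\av{w'^2}$ and $\frac{33}5ba^2\le0.37\,\av{w'^2}$.
As $0.37<\frac{13}{28}$, we get $D(v)\ge0$.

\emph{The class $V_0$.}
The constraint $\av{r^2v}=0$ says that $v$ has no $e_0$-component.
Write $v=ae_4+w$, with $w$ orthogonal in $H$ to $e_0$ and $e_4$.
Since $\av{r^2e_4^2}=\frac8{75}b$,
\[
D(v)\ge\Big(20-\frac{45}2\Big)\frac{8b}{75}a^2+\Big(1-\frac{45}{2\cdot72}\Big)\av{w'^2}
=-\frac4{15}ba^2+\frac{11}{16}\av{w'^2}.
\]
The constraint $\av v=0$ gives $\av w=\frac4{15}a$, while $\av{r^2w}=0$ gives $b\,\av w=-\av{(w-\av w)(r^2-b)}$.
Functions in $V_0$ have period $\varpi$, so the Cauchy--Schwarz and Wirtinger inequalities yield
\[
(\av w)^2\le\frac{\frac13-b^2}{b^2}\cdot\frac{\varpi^2}{4\pi^2}\,\av{w'^2}
=\frac{\frac13-b^2}{4\pi b^3}\,\av{w'^2}\le\frac19\av{w'^2}.
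\]
Therefore $\frac4{15}ba^2\le\frac5{12}b\,\av{w'^2}\le\frac15\av{w'^2}$, and again $D(v)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lemniscate}]
Let $u\perp Z$ be smooth.
By \eqref{eq:Z} and integration by parts, $v=u'$ is orthogonal to $1,r^2,x,r',y$.
Proposition \ref{prop:gap} and \eqref{eq:Qlem} give
\[
Q(u)\ge\frac{153}4\vn u_2^2 .
\]
Apply Proposition \ref{prop:criterion} with $\mu=\frac{75}2$, which lies between $4c=30$ and $\mu_0=\frac{153}4$.
Since $\frac14-\frac\mu{4c}=-1$, the theorem follows with $\varepsilon=\delta^2$.
\end{proof}

\end{document}
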